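# Where heat measurements fail: the Agranovsky–Quinto cone conjecture for symmetric sets and symmetric supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky and Quinto conjectured in 1996 that a hypersurface on which a heat flow with compactly supported data vanishes for all time lies in a harmonic cone. We prove this in every dimension when the hypersurface is centrally symmetric, and when the convex hull of the support is centrally symmetric or a polytope. In $\mathbb R^3$ we prove it for all strictly convex hulls, and we settle Agranovsky's question on a common vertex. For arbitrary compactly supported data, every irreducible stationary hypersurface is shown to be contractible, to contain the circumcentre of the support, and to be singular there unless it is a hyperplane. We also extend the planar Agranovsky–Quinto theorem to exponentially decaying data.

## 1. Introduction

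Space-time sampling asks which sensor sets $\Lambda\subset\mathbb R^d$ allow a signal $f$ to be recovered from the values of $f*G_\alpha$ on $\Lambda$. Zlotnikov [Z] characterized stable recovery of planar bandlimited signals for the two-parameter Gaussians $e^{-\alpha_1x_1^2-\alpha_2x_2^2}$. With two parameters the problem reduces to reflections in the coordinate axes. The heat equation, which motivates the question, provides only the kernels $e^{-\alpha|x|^2}$. For these kernels, even uniqueness for localized signals is a long-standing problem. It is the subject of this paper.

Let $d\ge2$. Call $f$ *exponentially integrable* if $\int|f(y)|e^{\varepsilon|y|}dy<\infty$ for some $\varepsilon>0$. Its *stationary set* is
$$S_f=\{x\in\mathbb R^d:\ (e^{t\Delta}f)(x)=0\text{ for all }t>0\}.$$
By analyticity, any interval of times gives the same set. Equivalently, $S_f$ is the set of centres about which the spherical means of $f$ vanish, or the set on which the wave generated by $f$ vanishes for all time [AQ1, KK]. Measurements on $\Lambda$ fail to determine the signal exactly when $\Lambda\subset S_f$ for some $f\neq0$.

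A *harmonic cone* with vertex $a$ is a set $a+h^{-1}(0)$, where $h\ne0$ is a real homogeneous harmonic polynomial. Every harmonic cone lies in $S_f$ for some compactly supported $f\ne0$. Call a set *conical* if it lies in the union of one harmonic cone and an algebraic set of dimension at most $d-2$.

**Conjecture** (Agranovsky–Quinto [AQ1]). If $f\ne0$ has compact support, then $S_f$ is conical.

### Previous results

To my knowledge, the best previous results are the following.

- Agranovsky and Quinto [AQ1] proved the case $d=2$, conjectured by Lin and Pinkus [LP]. Planar harmonic cones are Coxeter systems of lines. The proof works at the edge of the support and does not apply without compact support; see [AK].
- For $d\geq3$ the conjecture is known when the support is finite or a union of disjoint balls [AQ2, AQ3]. A cone contained in $S_f$ lies in a harmonic cone [AVZ].
- Under regularity assumptions on the boundary of the support, stationary hypersurfaces are ruled [AK].
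- For $d=3$, Agranovsky [A] proved that real-analytically ruled stationary surfaces without parallel rulings are finite unions of cones, each lying in a harmonic cone. He obtained the same conclusion when the outer boundary of the support is real analytic and strictly convex. He left open whether the cones have a common vertex.

### New results

**Theorem A.** Let $f\neq0$ be exponentially integrable.

1. In every dimension, every centrally symmetric subset of $S_f$ is conical.
2. If $d=2$, then $S_f$ lies in the union of a Coxeter system of lines and a finite set.

For compactly supported $f\in L^1$, let $K$ be the convex hull of $\operatorname{supp}f$. Let $c$ be its *circumcentre*, the centre of the smallest ball containing $K$.

**Theorem B.** Let $f\ne0$ have compact support. Then $S_f$ is conical, with vertex $c$, in each of the following cases.

1. $K$ is centrally symmetric.
2. $K$ is the convex hull of finitely many balls and points, for instance a polytope.
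3. $d=3$ and $K$ is strictly convex.
4. $d=3$ and $S_f$ is a finite union of conical sets with arbitrary vertices.

Case 1 assumes no symmetry of $f$ itself, and case 3 assumes no smoothness. Case 4 answers Agranovsky's question, and so completes the proof of the conjecture in the cases he treated.

**Theorem C.** Let $f\ne0$ have compact support. Let $p$ be an irreducible real polynomial whose real zero set $Z(p)$ meets $S_f$ in a set of dimension $d-1$. Then $Z(p)$ is contractible and contains $c$. If $\deg p\ge2$, then $\nabla p(c)=0$.

In particular, any nonempty open piece of a nonsingular irreducible algebraic hypersurface, other than a hyperplane, determines all compactly supported data.

The conjecture for arbitrary $K$ and $d\ge3$ is not proved here.

There are two main tools. Proposition 2 shows that the equation of a stationary hypersurface is homogeneous as soon as its second-highest homogeneous part vanishes. Proposition 3 locates the complex zeros of this equation on each line joining a point to a farthest point of $K$.

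## 2. Algebraic preliminaries

The material in this section is standard [LP, AQ1]. Let $f\ne0$ be exponentially integrable, and define the polynomials
$$Q_j(x)=\int|x-y|^{2j}f(y)\,dy,\qquad j\ge0 .$$
A point $x$ lies in $S_f$ exactly when the image of $f\,dy$ under $y\mapsto|x-y|$ is zero. The cosine transform of this image is analytic in a strip. Hence $S_f$ is the common real zero set of the $Q_j$.

Not all $Q_j$ vanish identically. Since $\Delta Q_j$ is a multiple of $Q_{j-1}$, the first nonzero one is harmonic.

Let $P$ be the greatest common divisor of the real and imaginary parts of all the $Q_j$. Then
$$S_f=Z(P)\cup V,$$
where $V$ is algebraic of dimension at most $d-2$. We assume that $P$ is nonconstant, since otherwise there is nothing to prove. Subscripts denote homogeneous parts, so $P=P_m+P_{m-1}+\dots+P_0$.

Call a real polynomial *admissible* if it divides a nonzero real harmonic polynomial. Thus $P$ is admissible. Admissibility passes to factors, to translates, to the top homogeneous part, and to the lowest nonzero Taylor term at any point.

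**Lemma 1.** Let $p$ be admissible.

(a) Every nonconstant factor of $p$ changes sign. In particular, $p$ is squarefree.

(b) $p$ takes both signs near each point of $Z(p)$, and the points with $\nabla p\ne0$ are dense in $Z(p)$.

(c) A polynomial vanishing on $Z(p)$ is divisible by $p$. If $p$ is irreducible, vanishing on a nonempty relatively open subset of $Z(p)$ suffices.

*Proof.* Part (a) is the Brelot–Choquet theorem. If a nonconstant admissible polynomial had constant sign, so would its top part $q$. Take a nonzero homogeneous harmonic $h=qg$. Since $\deg g<\deg h$, we get $\int_{S^{d-1}}qg^2=\int_{S^{d-1}}hg=0$, which is impossible.

Applying (a) to the lowest Taylor term at a zero gives the first claim in (b). So $Z(p)$ has local dimension $d-1$ everywhere. The remaining claims follow because the common zeros of coprime polynomials form a set of dimension at most $d-2$. ∎

We say that $p$ is *homogeneous about $a$* if $p(a+\cdot)$ is homogeneous. If $P$ is homogeneous about $a$, then $P(a+\cdot)=P_m$ divides a homogeneous harmonic polynomial. In that case $S_f$ is conical with vertex $a$.

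## 3. A criterion for homogeneity, and Theorem A

**Proposition 2.** If $P_{m-1}=0$, then $P=P_m$.

We dilate $P$ by a complex number and show that the result still has real coefficients. The argument is reminiscent of Lommel's proof that Bessel functions have real zeros.

*Proof.* The Fourier transform $\hat f(\xi)=\int f(y)e^{-i\xi\cdot y}dy$ is holomorphic for $|\operatorname{Im}\xi|<\varepsilon$. For complex $k$ with $0<|k|<\varepsilon/2$, put
$$u(x)=\int_{S^{d-1}}e^{ix\cdot\omega}\hat f(k\omega)\,d\omega,\qquad P^{[k]}(x)=k^mP(x/k)=\sum_{j=0}^mk^jP_{m-j}(x).$$
For all $k$ outside a discrete set, $u\not\equiv0$. Fix such a $k$ for which none of $k,\dots,k^m$ is real.

Expanding $\int e^{i(x-ky)\cdot\omega}d\omega$ in a power series gives $u(x)=\sum_jc_jk^{2j}Q_j(x/k)$ on $\mathbb C^d$, with constants $c_j$. So $u$ vanishes on the complex zeros of the squarefree polynomial $P^{[k]}$. Therefore $w=u/P^{[k]}$ is entire.

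*Step 1: the spectrum of $w$ lies in the closed unit ball.* If $q$ is a polynomial in one variable with leading coefficient $a$, and $\varphi$ is entire, then
$$|a\varphi(0)|\le\max_{|t|=1}|q(t)\varphi(t)|.$$
This is the maximum principle for $t^{\deg q}\,\overline{q(1/\bar t)}\,\varphi(t)$. Apply it along complex lines in a fixed direction on which $P_m\ne0$. Since $|u(z)|\le Ce^{|\operatorname{Im}z|}$, we obtain $|w(z)|\le C'e^{|\operatorname{Im}z|}$. The claim follows from the Paley–Wiener–Schwartz theorem.

*Step 2: for real $x$,*
$$|u(x)|\le C(1+|x|)^{-(d-1)/2},\qquad |w(x)|\le C(1+|x|)^{-m-(d-1)/2}.\tag{1}$$
Let $A$ be a real skew matrix of norm at most $1$. The identity
$$u(e^{tA}x)=\int_{S^{d-1}}e^{ix\cdot\omega}\hat f(ke^{tA}\omega)\,d\omega$$
holds for real $t$, and therefore for complex $t$ with $|t|\le1/2$. By stationary phase, the right side is $O(|x|^{-(d-1)/2})$ uniformly in these $t$.

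Given a unit vector $\omega_0$, choose $A$ so that $t\mapsto P_m(e^{tA}\omega_0)$ is not identically zero. Choose a circle $|t|=\delta\le1/2$ on which it has no zero. On that circle, $|P^{[k]}(re^{tA}\omega)|\ge C^{-1}r^m$ for $\omega$ near $\omega_0$ and large $r$. The maximum principle for $t\mapsto w(re^{tA}\omega)$ gives the bound for $w(r\omega)$. Compactness of the sphere proves (1).

*Step 3.* Put
$$B=\sum_{j\geq2}\operatorname{Im}(k^j)P_{m-j}.$$
Since $P_{m-1}=0$, we have $B=\operatorname{Im}P^{[k]}$ on $\mathbb R^d$. The function $Bw$ has spectrum in the unit ball, and $Bw=O(|x|^{-(d+3)/2})$.

For $\rho>1$, the spectrum of $u(\rho\,\cdot)$ lies on the sphere of radius $\rho$. Choose a real radial Schwartz function $\chi$ with $\chi*(Bw)=Bw$ and $\chi*u(\rho\,\cdot)=0$. Fubini's theorem, justified by (1), gives
$$\int u(\rho x)\,\overline{B(x)w(x)}\,dx=0.$$
The integrand is bounded by $C(1+|x|)^{-d-1}$ uniformly in $\rho$. Letting $\rho\downarrow1$ gives $\int P^{[k]}B|w|^2dx=0$. The imaginary part of this identity is
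$$\int B^2|w|^2\,dx=0.$$
Hence $B=0$, so $P_{m-j}=0$ for all $j\ge2$. ∎

**Proof of Theorem A.** (1) After a translation, let $\Lambda=-\Lambda\subset S_f$. Then $\Lambda$ is stationary for both the even and the odd part of $f$. Replace $f$ by one of these that is nonzero. All $Q_j$ now have the same parity, so $P(-x)=\pm P(x)$. Thus $P_{m-1}=0$, and Proposition 2 applies.

(2) Write $H=PG$, where $H$ is real and harmonic of degree $n$. Then $H$ is the real part of a polynomial in $x_1+ix_2$. So $H_n$ is squarefree, and a translation makes $H_{n-1}=0$. With $l=n-m$,
$$H_n=P_mG_l,\qquad 0=P_mG_{l-1}+P_{m-1}G_l .$$
Since $P_m$ and $G_l$ are coprime, $P_m$ divides $P_{m-1}$. Hence $P_{m-1}=0$, and Proposition 2 applies. ∎

## 4. Zeros on lines to farthest points

From now on $f$ has compact support. Put
$$D(x)=\max_{y\in K}|x-y|,\qquad E(x)=\{y\in K:|x-y|=D(x)\},\qquad\Phi=D^2/2 .$$
Points of $E(x)$ are extreme points of $K$, so they lie in $\operatorname{supp}f$.

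The function $\Phi(x)-|x|^2/2$ is a maximum of affine functions. Hence $\Phi$ is strongly convex, its subdifferential is $\partial\Phi(x)=x-\operatorname{conv}E(x)$, and its unique minimizer is $c$. Strong monotonicity of $\partial\Phi$ gives
$$(x-y)\cdot(x-c)\ge|x-c|^2\qquad\text{for }y\in\operatorname{conv}E(x).\tag{2}$$
Inequality (2) holds for any compact convex set and its circumcentre.

Call a polynomial in $s$ *stable* if it is identically zero or has no zero with $\operatorname{Re}s>0$. By Hurwitz's theorem, limits of stable polynomials of bounded degree are stable. A real stable polynomial has no two coefficients of opposite sign, as one sees by factoring it over $\mathbb R$.

Let $p$ be any nonconstant real divisor of $P$, and let $m$ now denote its degree. Put $\tilde p(\xi,\tau)=\tau^mp(\xi/\tau)$ and
$$\Pi_{x,y}(s)=\tilde p(x-sy,1-s)=\sum_{j=0}^m s^j(1-s)^{m-j}\,\frac{\partial_{x-y}^{\,j}p(x)}{j!}.\tag{3}$$
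Here $\partial_{x-y}$ is differentiation along the fixed vector $x-y$. For $x\neq y$, we have $\Pi_{x,y}\equiv0$ exactly when the line through $x$ and $y$ lies in $Z(p)$.

**Proposition 3.** If $x\in\mathbb R^d$ and $y\in E(x)$, then $\Pi_{x,y}$ is stable.

This replaces the analytic wave front argument of [AQ1]. It applies equally to singular, tangential and complex intersections.

*Proof.* Translate so that $y=0$. Then $0\in\operatorname{supp}f$, and $|z|^2-2x\cdot z\le0$ for $z\in\operatorname{supp}f$. Dot products of complex vectors are bilinear. Consider the entire function
$$F(\xi,\tau)=\int f(z)e^{\tau|z|^2-2\xi\cdot z}dz.$$
It vanishes on the complex zeros of $\tilde p$. For $\tau\ne0$ this follows from $F(\tau a,\tau)=e^{-\tau a\cdot a}\sum_j\tau^jQ_j(a)/j!$. The zeros with $\tau\neq0$ are dense among all zeros, because $\tau$ does not divide $\tilde p$.

Suppose that $\Pi(s)=\tilde p(x,1-s)$ is not identically zero and has a zero $s_0$ with $\operatorname{Re}s_0>0$. Choose real numbers $b>\beta>|b-s_0|$. For $\theta\in\mathbb C^d$ and $\lambda>0$, set
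$$\phi_\theta(z)=(1-b)|z|^2-2(x+\theta)\cdot z,\qquad I_\lambda(\theta)=\int fe^{\lambda\phi_\theta}dz .$$
On $\operatorname{supp}f$ we have $\operatorname{Re}\phi_\theta\le-b|z|^2+2|\theta||z|\le|\theta|^2/b$. So the maximum
$$M_\lambda=\max_{\theta\in\mathbb C^d}|I_\lambda(\theta)|e^{-\lambda|\theta|^2/\beta}$$
is attained at some $\theta_\lambda$, and
$$M_\lambda\le\|f\|_1\,e^{-\lambda(1/\beta-1/b)|\theta_\lambda|^2}.\tag{4}$$

*Step 1: $\limsup_{\lambda\to\infty}\lambda^{-1}\log M_\lambda=0$.* Otherwise there is $\delta>0$ such that $I_\lambda(\theta)=O(e^{-\delta\lambda})$ for all small real $\theta$. As a function of $\lambda$, $I_\lambda(\theta)$ is the Laplace transform of the image of $f\,dz$ under $\phi_\theta$. This image is a compactly supported measure. By the Phragmén–Lindelöf and Paley–Wiener theorems, it is supported in $(-\infty,-\delta]$.

We now use the differentiation argument familiar from the local support theorem for the Radon transform [S]. Take $\psi\in C_c^\infty(-\delta,\infty)$ with $\psi(0)=1$. Let $\psi_n$ be its $n$-th primitive vanishing on $(-\infty,-\delta]$. Then $\int f\,\psi_n(\phi_\theta)\,dz=0$ for small real $\theta$. Differentiating $n$ times at $\theta=0$ shows that all moments of $f\,\psi(\phi_0)$ of order $n$ vanish. Since $n$ is arbitrary, $f\,\psi(\phi_0)=0$. This contradicts $0\in\operatorname{supp}f$.

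*Step 2: rescaling at the maximum.* By Step 1 and (4), there is a sequence $\lambda\to\infty$ along which $M_\lambda>0$ and $\theta_\lambda\to0$. Put $v_\lambda=\overline{\theta_\lambda}/\beta$. For $(\eta,t)\in\mathbb C^d\times\mathbb C$, define
$$G_\lambda(\eta,t)=\frac1{I_\lambda(\theta_\lambda)}\int f(z)\exp\Big(\lambda\phi_{\theta_\lambda}(z)-2\sqrt\lambda\,\eta\cdot(z+v_\lambda)+\lambda t\,(z+v_\lambda)\cdot(z+v_\lambda)\Big)dz .$$
Then $G_\lambda(0,0)=1$ and $\partial_tG_\lambda=\frac14\Delta_\eta G_\lambda$. Maximality of $\theta_\lambda$ gives
$$|G_\lambda(\eta,0)|=\left|e^{-2\sqrt\lambda\,\eta\cdot v_\lambda}\,\frac{I_\lambda(\theta_\lambda+\eta/\sqrt\lambda)}{I_\lambda(\theta_\lambda)}\right|\le e^{|\eta|^2/\beta}.$$
Gaussian integration gives
$$G_\lambda(\eta,t)=\pi^{-d/2}\int_{\mathbb R^d}G_\lambda(\eta+\sqrt t\,a,0)\,e^{-|a|^2}da.$$
So the $G_\lambda$ are locally uniformly bounded on $\mathbb C^d\times\{|t|<\beta\}$. A subsequence converges there to a holomorphic solution $G$ of $\partial_tG=\frac14\Delta G$ with $G(0,0)=1$.

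*Step 3.* Up to a nonvanishing factor, $G_\lambda(\eta,t)$ is the value of $F$ at the point
$$\lambda\big(x+\theta_\lambda+\eta/\sqrt\lambda-tv_\lambda,\ 1-b+t\big).$$
For fixed $\eta$, the polynomials
$$t\mapsto\tilde p\big(x+\theta_\lambda+\eta/\sqrt\lambda-tv_\lambda,\ 1-b+t\big)$$
converge to $\Pi(b-t)$. By Hurwitz's theorem they have zeros converging to $t_0=b-s_0$, and $|t_0|<\beta$. Hence $G(\eta,t_0)=0$ for every $\eta$. By the heat equation, all $t$-derivatives of $G$ vanish at $t_0$ as well. So $G\equiv0$, a contradiction. ∎

We record two consequences. Comparing the first two coefficients in (3) gives
$$p(x)\,(x-y)\cdot\nabla p(x)\ \ge\ m\,p(x)^2\qquad\text{for }y\in\operatorname{conv}E(x).\tag{5}$$

Next, suppose that a polynomial is a limit of real stable polynomials with positive constant term, and also a limit of real stable polynomials with negative constant term. Then all its coefficients vanish. We call this the *two-sign argument*. Together with Lemma 1(b), it gives
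$$x\in Z(p)\ \text{ and }\ E(x)=\{y\}\quad\Longrightarrow\quad\Pi_{x,y}\equiv0.\tag{6}$$

## 5. Proof of Theorem C

The polynomial $p$ of Theorem C divides $P$, so Section 4 applies.

### Contractibility

The inclusion $\dot x\in-\partial\Phi(x)$ has a unique Lipschitz solution on $[0,\infty)$ for every initial point [B, Theorem 3.1]. By strong monotonicity, any two solutions satisfy $|x(t)-x'(t)|\le e^{-t}|x(0)-x'(0)|$. The point $c$ is fixed.

By (5), $p(x(t))^2$ is nonincreasing. So the flow preserves the nonempty closed set $Z(p)$. It follows that $c\in Z(p)$ and that the flow contracts $Z(p)$ to $c$.

### Singularity at the circumcentre

Assume $\nabla p(c)\ne0$. We must show that $m=1$.

Let $M$ be an open neighbourhood of $c$ in $Z(p)$ on which $\nabla p\ne0$, and put $\nu=\nabla p/|\nabla p|$. Define a continuous tangent vector field $W$ on $M$ by
$$W(x)\cdot v=\frac{\nabla^2p(x)(v,\nu)}{|\nabla p(x)|},\qquad v\in T_xM.$$

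**Claim.** For a dense set of $x\in M$ there is $y\in E(x)$ with
$$(x-y)\cdot W(x)\ge m-1.\tag{7}$$

Granting the claim, choose such points $x_j=c-\epsilon_jW(c)+o(\epsilon_j)$ with $\epsilon_j\downarrow0$, and corresponding points $y_j$. By (2), $(x_j-y_j)\cdot W(c)\le o(1)$. Then (7) gives $m\le1$, as required.

To prove the claim, let $L$ be the set of $x\in M$ such that $\Pi_{x,y}\equiv0$ for some $y\in E(x)$. This set is closed in $M$. It therefore suffices to treat $M\setminus L$ and the interior of $L$.

*Points of $M\setminus L$.* The locally Lipschitz function $\Phi|_M$ is differentiable almost everywhere. At such a point $x$, all vectors $x-y$ with $y\in E(x)$ have the same length. They also have the same tangential part $v$, namely the gradient of $\Phi|_M$. By (6) there are at least two of them. So they are $n_\pm=v\pm\gamma\nu$ with $\gamma>0$.

The coefficients of $s$ and $s^2$ in (3) do not have opposite signs, so
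$$\frac{\nabla^2p(x)(n_\pm,n_\pm)}{\pm2\gamma|\nabla p(x)|}\ge m-1 .$$
The average of these two inequalities is (7).

*Interior points of $L$.* Take such a point $x_0$, and $y\in E(x_0)$ with $\Pi_{x_0,y}\equiv0$. We prove (7) at $x=x_0+\delta(x_0-y)$ for small $\delta>0$. This point is also interior to $L$. Moreover $y\in E(x)$ and $\Pi_{x,y}\equiv0$.

Let $x'\in\mathbb R^d$ and $y'\in E(x')$. The affine function $z\mapsto|z-y'|^2-|z-y|^2$ is nonpositive at $x_0$, equals $|y-y'|^2$ at $y$, and is nonnegative at $x'$. Therefore
$$\delta|y-y'|^2\le2(x'-x)\cdot(y-y').\tag{8}$$

Put $g(s)=(\nabla_\xi\tilde p)(x-sy,1-s)$. Given $e\in\mathbb R^d$, take $x_j=x+\epsilon_je+o(\epsilon_j)$ and $y_j\in E(x_j)$. By (8), along a subsequence $(y-y_j)/\epsilon_j$ converges to a vector $b$ with $e\cdot b\ge0$. Then
$$\epsilon_j^{-1}\Pi_{x_j,y_j}(s)\longrightarrow g(s)\cdot(e+sb).$$
For $e=\nu$, the limit is stable and is nonzero at $s=0$. Hence $g(s)\ne0$ when $\operatorname{Re}s>0$. For tangent $e$, we can choose $x_j\in L$ and $y_j$ with $\Pi_{x_j,y_j}\equiv0$, and then the limit is identically zero.

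Suppose that $\nu(x)\cdot g(s)=0$ for some $s$ with $\operatorname{Re}s>0$. Then $g(s)=e_1+ie_2$ with $e_1,e_2\in T_xM$. The corresponding vectors $b_1,b_2$ satisfy $g(s)\cdot(e_l+sb_l)=0$ for $l=1,2$. Hence
$$0\le e_1\cdot b_1+e_2\cdot b_2=\operatorname{Re}\big(g(s)\cdot(b_1-ib_2)\big)=-|g(s)|^2\operatorname{Re}(1/s)<0,$$
which is absurd. So the real polynomial
$$\nu\cdot g(s)=|\nabla p(x)|+s\Big(\nabla^2p(x)(x-y,\nu)-(m-1)|\nabla p(x)|\Big)+\cdots$$
is stable, and its coefficient of $s$ is nonnegative. Since $x-y$ is tangent to $M$, this is (7). ∎

## 6. Proof of Theorem B, cases 1 and 2

### Centrally symmetric hulls

Translate so that $K=-K$, and take $p=P$. Fix a unit vector $\omega$ with $P_m(\omega)=0$, and define the affine function
$$\ell(z)=z\cdot\nabla P_m(\omega)+P_{m-1}(\omega).$$
Let $K_\omega$ be the face of $K$ on which $\omega\cdot y$ is least, and let $a$ be its circumcentre. We show that $\ell(a)=0$.

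Fix $z$, put $x=r\omega+z$, and let $r\to\infty$. Uniformly for $y\in K$,
$$P(x)=r^{m-1}\big(\ell(z)+o(1)\big),\qquad (x-y)\cdot\nabla P(x)-mP(x)=-r^{m-1}\big(\ell(y)+o(1)\big).$$
Also $|x-y|^2=r^2+2r\,\omega\cdot(z-y)+|z-y|^2$. So every limit of points of $E(x)$ is a point of $K_\omega$ farthest from $z$. By (5), for each $z$ there is such a farthest point $y$ with
$$\ell(z)\ell(y)\le0.$$

Suppose $\ell(a)>0$, and take $z=a-\epsilon\nabla\ell$ with small $\epsilon>0$. Inequality (2), applied to $K_\omega$, gives $\ell(y)\ge\ell(z)>0$. This is a contradiction. The case $\ell(a)<0$ is the same with $-\ell$ in place of $\ell$. So $\ell(a)=0$.

Replacing $\omega$ by $-\omega$ multiplies $\ell$ by $(-1)^{m-1}$ and replaces $a$ by $-a$. Hence $\ell(-a)=0$ too, and so $P_{m-1}(\omega)=0$.

Thus $P_{m-1}$ vanishes on $Z(P_m)$. By Lemma 1(c), $P_m$ divides $P_{m-1}$, so $P_{m-1}=0$. Proposition 2 shows that $P$ is homogeneous about $0=c$. ∎

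### Hulls of finitely many balls

Here
$$D(x)=\max_i\big(|x-a_i|+r_i\big),\qquad r_i\ge0,$$
and we may assume that no ball contains another. Linear factors of $P$ vanish at $c$ by Theorem C. Let $p$ be an irreducible factor of degree $m\ge2$.

Any two of the functions $|x-a_i|+r_i$ agree only within a hyperplane or a nonsingular hyperboloid. By Lemma 1(c) and Theorem C, they cannot agree on an open piece of $Z(p)$. So on a dense open subset of $Z(p)$, exactly one index $i$ attains the maximum, and $x\neq a_i$.

At such a point, $E(x)$ is a single point on the line through $x$ and $a_i$. By (6), $(x-a_i)\cdot\nabla p(x)=0$ on an open piece of $Z(p)$. By Lemma 1(c), $(x-a_i)\cdot\nabla p\equiv mp$. Thus every centre that occurs in this way belongs to
$$A=\{a:\ (x-a)\cdot\nabla p\equiv mp\}.$$
This is the affine subspace of points about which $p$ is homogeneous, and $A\subset Z(p)$.

By density, $D(x)=\max_{a_i\in A}(|x-a_i|+r_i)$ on all of $Z(p)$. Let $c'$ be the orthogonal projection of $c$ onto $A$. Both $c$ and $c'$ lie in $Z(p)$, so $D(c')\le D(c)$. Hence $c=c'\in A$. Every irreducible factor of $P$ is therefore homogeneous about $c$. ∎

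## 7. Dimension three

Let $d=3$. We first describe the tangent cones away from $c$.

**Proposition 4.** Let $p$ divide $P$, and let $x_0\in Z(p)\setminus\{c\}$. Let $v$ be the vector of least norm in $\operatorname{conv}E(x_0)-x_0$. Then $v\cdot(x_0-c)<0$, and the lowest Taylor term $p_*$ of $p$ at $x_0$ is a product of distinct linear forms vanishing at $v$.

*Proof.* The inequality follows from (2); in particular $v\ne0$. Translate so that $x_0=0$, and put $E=E(0)$. Let $q$ be an irreducible real factor of $p_*$, of degree $n$. It suffices to show that $\partial_vq\equiv0$. Then $q$ is an irreducible binary form that changes sign, so it is linear.

*Step 1: if $y\in E$ minimizes $\xi\cdot y$ over $E$, then $q(\xi-sy)$ is stable.*

Points $y_\epsilon\in E(\epsilon\xi)$ satisfy $\xi\cdot y_\epsilon\le\min_E\xi\cdot y$. So along a sequence $\epsilon\downarrow0$ they converge to a minimizer $y$, and
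$$\epsilon^{-\deg p_*}\,\Pi_{\epsilon\xi,y_\epsilon}(\epsilon s)\longrightarrow p_*(\xi-sy).$$
If $p_*(\xi)\ne0$, this stable limit is nonzero, so its factor $q(\xi-sy)$ is stable. Taking limits in $\xi$, we find that for every $\xi$ the assertion holds for at least one minimizer.

Since $E$ lies on a sphere about $0$, a given minimizer $y$ for $\xi$ is the only minimizer for $\xi-\delta y$. Letting $\delta\downarrow0$ proves the assertion for $y$.

If $E=\{v\}$, Step 1 gives $q\,\partial_vq\le0$ everywhere. This polynomial is odd, so $\partial_vq\equiv0$, as required.

Otherwise, the minimizers of $v\cdot y$ on $E$ form a set $v+C$. Here $C$ is a compact subset of a circle $T\subset v^\perp$ centred at $0$, and $0\in\operatorname{conv}C$. Write
$$q(tv+z)=\sum_{j=l}^nt^{n-j}q_j(z),\qquad z\in v^\perp,\quad q_l\ne0,$$
with $q_j$ homogeneous of degree $j$. We must show that $l=n$. Suppose $l<n$.

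The form $q_l$ is the lowest Taylor term of $q$ at $v$, so it is admissible. Hence it has exactly $2l$ zeros on $T$, all simple. For $z\in C$, Step 1 shows that
$$\Gamma_z(s)=q\big((1-s)v-sz\big)=\sum_{j=l}^n(1-s)^{n-j}(-s)^jq_j(z)$$
is stable. It is not identically zero. Otherwise $q$ would vanish on the plane spanned by $v$ and $z$, forcing $l=n=1$.

*Step 2: each zero $\theta\in T$ of $q_l$ is the midpoint of a component arc of $T\setminus C$.*

Suppose that $\theta\cdot z$ has only one minimizer $z$ on $C$. Take $\xi=v+\epsilon\theta'$, where $\theta'\to\theta$ in $T$ and $\epsilon\downarrow0$ fast enough that $q(\xi)$ has the sign of $q_l(\theta')$. Either sign can be arranged. The minimizers of $\xi\cdot y$ on $E$ converge to $v+z$. The two-sign argument gives $\Gamma_z\equiv0$, which is false.

So there are two minimizers. Applying this to the zero $-\theta$ shows that $\theta$ has two nearest points in $C$. This proves Step 2.

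*Step 3: counting zeros.* By Step 2, $q_l\ne0$ on $C$. Comparing the coefficients of $s^l$ and $s^{l+1}$ in $\Gamma_z$ gives
$$-q_{l+1}/q_l\ \ge\ n-l>0\qquad\text{on }C.$$
This function is odd, so it is negative on $-C$. In particular, $C$ and $-C$ are disjoint. Consider the component arcs of $T\setminus(C\cup-C)$.

Each zero of $q_l$ is the midpoint of a gap of $C$ and of a gap of $-C$. The smaller of these two gaps is a component arc, and both its endpoints lie in the same set. Across this arc $q_l$ changes sign, while $q_{l+1}/q_l$ has the same sign at both ends. So $q_{l+1}$ has a zero in each of these $2l$ distinct arcs.

An arc joining $C$ to $-C$ contains no zero of $q_l$, so it also contains a zero of $q_{l+1}$. The number of such arcs is even and positive. If it were two, $C$ would lie in an open semicircle, contrary to $0\in\operatorname{conv}C$.

Thus the nonzero binary form $q_{l+1}$ has at least $2l+4$ zeros on $T$. It can have at most $2l+2$. This contradiction proves $l=n$. ∎

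### Proof of Theorem B, case 4

Under the hypothesis, each irreducible factor $p$ of $P$ divides a translate of a homogeneous polynomial. So $p$ is homogeneous about some point $a$. If $a\ne c$, Proposition 4 shows that $p$ is linear, and then $p(c)=0$ by Theorem C. In either case $p$ is homogeneous about $c$. ∎

### Proof of Theorem B, case 3

Let $p$ be an irreducible factor of $P$ of degree $m$. Suppose that it is not homogeneous about $c$. By Theorem C, $m\ge3$. By the preceding proof, $p$ is not homogeneous about any point.

It follows that only finitely many lines of $Z(p)$ pass through any one point. Otherwise the homogeneous parts of $p$ at that point would have infinitely many common projective zeros, and hence a common factor.

*A family of lines.* By strict convexity, $\omega\cdot y$ has a unique minimizer $y(\omega)$ on $K$ for each unit vector $\omega$, and $y(\omega)$ is continuous. For $y_r\in E(r\omega)$ and $r\to\infty$,
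$$r^{-m}\Pi_{r\omega,y_r}(rs)\longrightarrow\tilde p\big(\omega-sy(\omega),-s\big).$$
The limit is stable and has constant term $p_m(\omega)$. By the two-sign argument, it vanishes identically when $\omega\in\Sigma=Z(p_m)\cap S^2$. Thus
$$L(\omega)=y(\omega)+\mathbb R\omega\subset Z(p)\qquad\text{for }\omega\in\Sigma .$$

*An extremal line.* Extremal rulings were also used in [A]. We choose $\omega_0\in\Sigma$ so that $L(\omega_0)$ is as far as possible from $c$. Let $x_0$ be the point of $L(\omega_0)$ nearest to $c$. Since $\Sigma$ is infinite, $x_0\ne c$.

By Lemma 1(b), the algebraic curve $\Sigma$ has at least two half-branches at $\omega_0$. So there is an injective continuous path $\omega(\sigma)\in\Sigma$, defined for $|\sigma|<1$, with $\omega(0)=\omega_0$.

Let $v$ and $p_*$ be as in Proposition 4. Since $\omega_0\cdot(x_0-c)=0$, the vector $v$ is not parallel to $\omega_0$. Choose orthonormal coordinates $(X_1,X_2,X_3)$ with origin $x_0$ such that
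$$\omega_0=e_3,\qquad v\in\operatorname{span}(e_1,e_3),\qquad e_1\cdot(x_0-c)>0 .$$
For small $\sigma$, write
$$L(\omega(\sigma))=\{\alpha(\sigma)+t\beta(\sigma)+te_3:\ t\in\mathbb R\}.$$
Here $\alpha$ and $\beta$ are continuous, orthogonal to $e_3$, and zero at $\sigma=0$. Only finitely many of these lines contain $x_0$, so $\alpha(\sigma)\ne0$ for small $\sigma\ne0$.

Let $e$ be a limit point of $\alpha/|\alpha|$ as $\sigma\to0$. Rescaling by $|\alpha|$ shows that $p_*$ vanishes on $e+\mathbb Re_3$. So some linear factor of $p_*$ vanishes at $e$, $e_3$ and $v$. This factor is a multiple of $X_2$, and $e=\pm e_1$. By extremality, each line $L(\omega(\sigma))$ meets the closed ball about $c$ of radius $\rho=|x_0-c|$.

We use this to show that the same sign occurs on both sides of $\sigma=0$, or else replace the ball by a comparison adapted to the lines. Put $N=x_0-c=(N_1,N_2,0)$, so $N_1>0$. The squared distance from $c$ to $L(\omega(\sigma))$ is
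$$|N+\alpha|^2-\frac{\big((N+\alpha)\cdot\beta\big)^2}{1+|\beta|^2}.$$
The second term need not be small compared with $|\alpha|$. We therefore work with the nearest points themselves, as follows.

For each sign of $\sigma$, continuity shows that $\alpha/|\alpha|$ has a single limit, $e_1$ or $-e_1$. In particular $\alpha_2=o(|\alpha_1|)$. There are two cases.

*Case I: the two limits agree.* Call the common limit $\kappa e_1$, where $\kappa=\pm1$. Since $X_2$ is a simple factor of $p_*$, there is $t_0$ with $\partial_2p_*(\kappa,0,t_0)\ne0$. Hence there is $\delta\in(0,\tfrac12)$ such that, for all small $r>0$, the polynomial $p$ is strictly monotone in $X_2$ on the box
$$U_r=\{|X_1-\kappa r|<\delta r,\ \ |X_2|<\delta r,\ \ |X_3-t_0r|<\delta r\}.$$
Fix $\sigma_0>0$ such that $(|t_0|+\delta)|\beta|<\delta/4$ and $|\alpha_2|\le\delta|\alpha_1|/4$ on $[-\sigma_0,\sigma_0]$.

Let $r$ be small, and let $(X_1,X_3)$ lie in the projection of $U_r$. By the intermediate value theorem, the equation $\alpha_1(\sigma)+X_3\beta_1(\sigma)=X_1$ has a solution in $(0,\sigma_0)$ and another in $(-\sigma_0,0)$. At each solution $|\alpha_1|\le2r$, so $|\alpha_2+X_3\beta_2|<\delta r$. The two corresponding points of $Z(p)$ lie in $U_r$, and by monotonicity they coincide.

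So every point of the nonempty open piece $Z(p)\cap U_r$ lies on two distinct lines of $Z(p)$. By the classical theorem on doubly ruled surfaces, an irreducible surface with this property is a plane or a quadric. This contradicts $m\ge3$.

*Case II: the two limits are opposite.* We first show that the lines form a graph near $x_0$. Only finitely many points of $L(\omega_0)$ can be singular points of $Z(p)$ unless all are. In the latter case $p_*$ would be singular at $e_3$. This is impossible, since $X_2$ is the only linear factor of $p_*$ vanishing at $e_3$. So for all small $t\neq0$, the point $te_3$ is a regular point of $Z(p)$, and its tangent plane tends to $\{X_2=0\}$ as $t\to0$.

Fix a small $t_1>0$. Near $t_1e_3$ the set $Z(p)\cap\{X_3=t_1\}$ is a smooth curve. The lines of $Z(p)$ near $L(\omega_0)$ form a semialgebraic set of dimension one, so after shrinking its domain, each half of our path runs along a half-branch of that set. We may therefore parametrize each half so that $\alpha$ and $\beta$ are real analytic in $|\sigma|$.

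On each half, consider the foot $x(\sigma)$ of the perpendicular from $c$ to $L(\omega(\sigma))$. It is analytic in $|\sigma|$ and is not constant, because only finitely many lines pass through $x_0$. For small $\sigma\ne0$ it moves with nonzero velocity. Write $x(\sigma)=\alpha+t(\sigma)(\beta+e_3)$, where
$$t(\sigma)=-\frac{(N+\alpha)\cdot\beta}{1+|\beta|^2}.$$
Since the foot minimizes the distance along its line,
$$\tfrac12\frac{d}{d\sigma}|x(\sigma)-c|^2=(x(\sigma)-c)\cdot\big(\alpha'+t(\sigma)\beta'\big).\tag{9}$$

We claim that $\alpha'+t\beta'$ stays close in direction to $\alpha'$ for $t$ between $0$ and $t(\sigma)$. For small $\sigma\neq 0$, the line $L(\omega(\sigma))$ is not contained in the singular set of $Z(p)$. Wherever $\alpha'+t\beta'\ne0$, this vector and $\beta+e_3$ span a limit of tangent planes of $Z(p)$.

To control the possible zeros of $\alpha'+t\beta'$, we show that $\beta=O(|\alpha|)$. Suppose instead that on one half $\beta$ has smaller order of vanishing than $\alpha$. Use a primitive Puiseux parameter $\sigma$ for that branch, so that distinct small complex $\sigma$ give distinct complex lines of the surface. The order $a$ of $\alpha_1$ is then at least $2$.

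Choose $t_0$ with $\partial_2p_*(1,0,t_0)\neq0$. For small $r$, Rouché's theorem shows that $p$ has exactly one zero $X_2$ with $|X_2|<\delta r$ for each complex $(X_1,X_3)$ in a small neighbourhood of $(r,t_0r)$. It also shows that $\alpha_1(\sigma)+X_3\beta_1(\sigma)=X_1$ has $a$ small complex solutions, which are distinct for generic $X_1$. As in Case I, they all give the same point. So the complex surface $\{p=0\}$, which is irreducible because $p$ changes sign, is doubly ruled. This contradicts $m\ge3$.

Hence $\beta'=O(|\alpha'|)$ on both halves. Since $t(\sigma)\to0$, the right side of (9) equals $(N_1+o(1))\,\alpha_1'(\sigma)$. Integrating gives
$$|x(\sigma)-c|^2-\rho^2=\big(2N_1+o(1)\big)\,\alpha_1(\sigma).$$
In Case II, $\alpha_1>0$ on one of the two halves. There the line $L(\omega(\sigma))$ is farther from $c$ than $L(\omega_0)$, contradicting the choice of $\omega_0$.

Both cases are impossible. So every irreducible factor of $P$ is homogeneous about $c$. ∎
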